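\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title[The moment property and the Brjuno condition]{On Signed Representing Measures, the Moment Property, and the Brjuno Condition}
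\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a finitely generated preordering with semi-algebraic set $K$. We ask whether each $T$-positive functional is a moment functional when $K$ has only constant bounded polynomials, but infinite-dimensional spaces of polynomials of fixed growth. The answer turns out to depend on small divisors. In every dimension at least two we give a family of such sets, indexed by a rotation vector $\alpha$, for which the moment property, the strong moment property, and the uniqueness of signed representing measures each hold if and only if $\alpha$ \emph{violates} the Brjuno condition. The result is applied to an explicit one-parameter family of surfaces in $\dR^6$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of R. P. Boas \cite{boas}, the moment problem on the real line has no obstructions if signed measures are allowed. K. Schm\"udgen \cite{sch24} determined the closed sets $K$ with the same property. They are the Zariski dense sets for which all spaces $\cN_n(K)$, consisting of the polynomials that are $O((1+|x|^2)^n)$ on $K$, have finite dimension.

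These growth spaces also govern the two general results on \emph{positive} representing measures. Let $K$ be the semi-algebraic set of a finitely generated preordering $T$. If $\cN_0(K)\neq\dR$, the fibre theorem \cite{sch03}, which extends the solution of the compact case \cite{sch91}, reduces the moment problem for $T$ to the fibres of the bounded polynomials. If all $\cN_n(K)$ are finite-dimensional and $\dim K\geq 2$, then positivity on $T$ does not yield a representing measure on $K$. This is due to C. Scheiderer \cite{scheiderer}, following \cite{ps}; see also \cite{cmn}. P. Mondal and T. Netzer \cite{mn} found regular planar sets to which neither result applies. This leaves the following problem:
\smallskip

{\it What decides the moment problem for $T$ if $\cN_0(K)=\dR$, but some space $\cN_n(K)$ is infinite-dimensional?}
\smallskip

We show that the answer can be a sharp Diophantine condition. Theorem \ref{main} settles the problem for a family of sets in flat line bundles over products of real elliptic curves, for all finite descriptions of these sets. Positivity on $T$ suffices precisely when the holonomy of the bundle is not of Brjuno type. In the explicit family of Theorem \ref{surface} this happens for a residual set of parameters of Lebesgue measure zero. For almost all parameters the moment property fails, although it holds on every irreducible curve and no infinite subset of $K$ has finite-dimensional growth spaces. The cause is a local version of Boas' theorem (Theorem \ref{obstruction} and Proposition \ref{localboas}).

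The Brjuno condition \cite{brjuno} is the optimal condition for linearizing holomorphic germs in one variable \cite{yoccoz}. V. I. Arnold \cite{arnold} met small divisors when comparing a neighbourhood of an elliptic curve with its flat normal bundle. In our setting there is nothing to linearize, and to our knowledge such a condition has not appeared in the moment problem before.

The plan is as follows. Section \ref{results} contains the terminology and the main results. In Section \ref{appl} we pass to explicit equations and draw some consequences. Section \ref{prelim} collects the tools, and Sections \ref{proofB} and \ref{proofNB} prove the two halves of Theorem \ref{main}. The first half adapts Y. Domar's proof \cite{domar} of Levinson's $\log\log$ theorem. The second half replaces the missing bounded polynomial by many approximately invariant powers $w^q$, each used in a thin annulus. Its main ingredient is an estimate that is uniform in the number of annuli (Proposition \ref{multi}).

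\section{Terminology and Main Results}\label{results}

Let $\sA$ be a commutative unital real algebra with generators $a_1,\dots,a_d$, and let $\hat\sA\subseteq\dR^d$ be its set of characters. For $K\subseteq\hat\sA$ we put
\[
\cN_n(K):=\{a\in\sA:\ a\,(1+a_1^2+\dots+a_d^2)^{-n}\text{ is bounded on }K\}.
\]
A \emph{signed measure on $K$} is a difference of two Radon measures supported by $K$ for which all elements of $\sA$ are integrable.

The \emph{preordering} $T$ generated by $f_1,\dots,f_s\in\sA$ consists of the finite sums of terms $a^2f_1^{e_1}\cdots f_s^{e_s}$ with $a\in\sA$, $e_j\in\{0,1\}$. Its semi-algebraic set is $K=\{f_1\geq0,\dots,f_s\geq0\}\subseteq\hat\sA$. A linear functional $L$ is \emph{$T$-positive} if $L\geq0$ on $T$. We say that $T$ has the \emph{moment property} (MP) if each $T$-positive functional is given by a positive measure on $\hat\sA$, and the \emph{strong moment property} (SMP) if this measure can be chosen on $K$.

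We now define our family. Throughout, $g\geq1$ and $\alpha\in\dR^g$ is a vector such that {\bf $1,\alpha_1,\dots,\alpha_g$ are linearly independent over $\dQ$}. Write $\ee(t)=e^{2\pi\ii t}$, and $\lambda^l=\ee(l\cdot\alpha)$ for $l\in\dZ^g$. The theta function
\[
\theta(\zeta)=\sum_{k\in\frac12+\dZ}e^{-\pi k^2}\ee(k\zeta)
\]
satisfies $\theta(\zeta+1)=-\theta(\zeta)$ and $\theta(\zeta+\ii)=e^{\pi}\ee(-\zeta)\theta(\zeta)$. Its zeros are simple and form the set $\frac12+\dZ+\ii\dZ$. Put $\vartheta(z)=\theta(z_1)\cdots\theta(z_g)$ for $z\in\dC^g$.

Let $\Gamma_n$ be the space of finite sums $p(z,w)=\sum_{m\in\dZ}s_m(z)w^m$ such that all $\vartheta^ns_m$ are entire and
\begin{equation}\label{inv}
p(z+l'+\ii l,\lambda^lw)=p(z,w),\qquad l,l'\in\dZ^g.
\end{equation}
Then $\bigcup_n\Gamma_n$ is an algebra with involution $p^*(z,w)=\ov{p(\bar z,\bar w)}$. We denote its hermitean part by $\sA_\alpha$. This is the coordinate algebra of a nonsingular real affine variety of dimension $g+1$, see Section \ref{appl}. The complex points of this variety are the pairs $(z,w)$ with $\vartheta(z)w\neq0$, modulo the identifications in \eqref{inv}. The characters of $\sA_\alpha$ are the points fixed by complex conjugation. In particular, $|w|$ is a well-defined function on $\hat\sA_\alpha$.

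\begin{dfn}
A finitely generated preordering of $\sA_\alpha$ is \emph{admissible} if $|w|$ is bounded on its semi-algebraic set $K$ and $K$ contains a box
\[
K_0=(\tfrac12,b]^g\times[\rho_1,\rho_2],\qquad \tfrac12<b<1,\quad 0<\rho_1<\rho_2 .
\]
\end{dfn}

The box $K_0$ is unbounded in $\hat\sA_\alpha$, since the faces $z_j=\frac12$ lie at infinity.

Let $\|\beta\|$ be the distance from $\beta\in\dR^g$ to $\dZ^g$ in the maximum norm, and let $\omega(q)=\min_{1\leq j\leq q}\|j\alpha\|$. The \emph{Brjuno condition} is
\begin{equation}\label{brjuno}
\sum_{j\geq0}2^{-j}\log\frac1{\omega(2^j)}<\infty .
\end{equation}
For $g=1$ it is equivalent to $\sum_j q_j^{-1}\log q_{j+1}<\infty$, where the $q_j$ are the denominators of the continued fraction convergents of $\alpha$ \cite{brjuno}. Our main result is the following.

\begin{thm}\label{main}
Let $T$ be an admissible preordering of $\sA_\alpha$ with semi-algebraic set $K$. The following are equivalent:
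\begin{itemize}
\item[(i)] $T$ has (SMP).
\item[(ii)] $T$ has (MP).
\item[(iii)] Each linear functional on $\sA_\alpha$ has at most one signed representing measure on $K$.
\item[(iv)] $\alpha$ does not satisfy the Brjuno condition \eqref{brjuno}.
\end{itemize}
\end{thm}

The next proposition holds for all $\alpha$. It shows that the two results quoted in the introduction apply to none of these sets.

\begin{prop}\label{growth}
Let $K$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] $\cN_0(K)=\dR$.
\item[(b)] For fixed $n$, the elements of $\cN_n(K)$ of degree at most $m$ in the generators form a space of dimension $O(m)$.
\item[(c)] For some $n$, the restriction of $\cN_n(K)$ to each infinite subset of $K$ is infinite-dimensional.
\end{itemize}
\end{prop}

The implication (ii)$\to$(iv) uses a criterion that is valid for arbitrary finitely generated algebras.

\begin{thm}\label{obstruction}
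Let $T$ be the preordering of $\sA$ generated by $f_1,\dots,f_s$. Let $x_0\in K$ have maximal ideal $\fm$. Assume that all $f_j(x_0)>0$ and that $\sA_\fm$ is regular of dimension at least two. If each linear functional vanishing on $\fm^7$ has a signed representing measure on $K$, then $T$ does not have (MP).
\end{thm}

\begin{rem}
Suppose that $\sA$ is a domain of dimension at least two, $K$ is Zariski dense, and all $\cN_n(K)$ are finite-dimensional. By \cite{sch24}, Theorem \ref{obstruction} then applies at a generic point of $K$, and we recover the known obstruction. In the Brjuno case of Theorem \ref{main} it applies without finite-dimensionality.
\end{rem}

\section{Application to explicit semi-algebraic sets}\label{appl}

Let $E$ be the affine curve $y^2=x^3-x$. It is parametrized by positive multiples $x$ and $y$ of $\wp(\zeta-\frac12)$ and $\wp'(\zeta-\frac12)$, where $\wp$ belongs to the lattice $\dZ+\ii\dZ$. Let $P_j=(x_{0j},y_{0j})$ be the real point of $E$ with $\zeta=\frac12-\alpha_j$. Let $I\subseteq\dR[E^g]$ be the invertible ideal of the union of the hypersurfaces $\{(x_j,y_j)=P_j\}$. The function
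\[
u=w\,\vartheta(z+\alpha)/\vartheta(z)\in\sA_\alpha
\]
has simple zeros along these hypersurfaces and no others. Hence
\[
\sA_\alpha=\bigoplus_{m\in\dZ}I^{-m}u^m ,
\]
which is the coordinate algebra of a line bundle over $E^g$ with the zero section removed.

\begin{exm}\label{example}
Put $\xi_j=(y_j+y_{0j})/(x_j-x_{0j})$. This function has simple poles at $P_j$ and at infinity, and no other poles. Consider
\[
f=\prod_j(1+x_j^2)-u^2\prod_j(1+\xi_j^2)\in\sA_\alpha .
\]
In the quotient of the second term by the first, all zeros and poles in $z$ on the real points cancel. So on $\hat\sA_\alpha$ this quotient lies between two positive multiples of $|w|^2$. Therefore $f$ generates an admissible preordering.
\end{exm}

For $g=1$ the fractional ideals $I$ and $I^{-1}$ are generated by $x-x_0,\,y-y_0$ and by $1,\xi$, respectively. Theorem \ref{main} then becomes a statement about a surface in $\dR^6$.

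\begin{thm}\label{surface}
Let $x_0>1$ and $y_0=\sqrt{x_0^3-x_0}$. Let $\sA$ be the subalgebra of $\dR(E)[u,u^{-1}]$ generated by
\[
x,\quad y,\quad u,\quad v=\frac{y+y_0}{x-x_0}\,u,\quad \frac{x-x_0}u,\quad \frac{y-y_0}u ,
\]
and let $T$ be generated by $1+x^2-u^2-v^2$. Suppose that
\[
\alpha=\frac12\int_{x_0}^\infty\frac{dx}{\sqrt{x^3-x}}\ \Big/\int_1^\infty\frac{dx}{\sqrt{x^3-x}}
\]
is irrational, with continued fraction denominators $q_j$. Then $T$ has (MP) if and only if it has (SMP), and this holds if and only if
\[
\sum_j\frac{\log q_{j+1}}{q_j}=\infty .
\]
\end{thm}

Condition \eqref{brjuno} holds for almost all $\alpha$ and fails on a residual set. So in Theorem \ref{surface} the moment problem is unsolvable for almost every $x_0$ and solvable for Baire-generic $x_0$.

\begin{cor}
In each dimension at least two there are finitely generated preorderings $T$ of both of the following kinds.
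\begin{itemize}
\item[(a)] $T$ does not have (MP), but $T+\mathfrak p$ has (SMP) for each prime ideal $\mathfrak p$ of dimension one, and Proposition \ref{growth}(c) holds.
\item[(b)] $T$ has (SMP), but $\cN_0(K)=\dR$ and each $\cN_n(K)$ contains only $O(m)$ independent elements of degree at most $m$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} and Proposition \ref{growth} to Example \ref{example}. Only the claim on $\mathfrak p$ remains. Let $K'$ be the set of $T+\mathfrak p$. If $K'$ is finite, use \cite{sch91}. Otherwise some place at infinity of the curve is not a limit of points of $K'$. Indeed, if all were, the restriction of $\cN_n(K)$ would lie in a Riemann--Roch space, contrary to Proposition \ref{growth}(c). By the Riemann--Roch theorem, some non-constant element of $\sA_\alpha/\mathfrak p$ has no pole outside this place. It is bounded on $K'$ and has finite fibres, so the fibre theorem \cite[Chapter 13]{sch17} gives (SMP).
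\end{proof}

\section{Preliminaries to the proof of Theorem \ref{main}}\label{prelim}

We write $|l|=|l_1|+\dots+|l_g|$ and $k^2=k\cdot k$. For a function $c$ of $w$ we put
\[
R^lc(w)=c(\lambda^lw),\qquad c^*(w)=\ov{c(\bar w)},
\]
so that $(R^lc)^*=R^{-l}c^*$. The letter $C$ denotes varying positive constants. Functionals on $\sA_\alpha$ are extended complex linearly.

We begin with Fourier coefficients. For $n\geq1$ let $Z_n=(\frac n2+\dZ)^g$ and $I_n=Z_n\cap[0,n)^g$. Each $p\in\Gamma_n$ has an expansion
\begin{equation}\label{fourier}
\vartheta(z)^np(z,w)=\sum_{k\in Z_n}e^{-\pi k^2/n}\,p_k(w)\,\ee(k\cdot z).
\end{equation}
We call the $p_k$ the \emph{coefficients of $p$ at level $n$}. Comparing both sides, we see that \eqref{inv} is equivalent to
\begin{equation}\label{shift}
p_{k+nl}=R^lp_k,\qquad k\in Z_n,\ l\in\dZ^g .
\end{equation}
Thus the $p_k$ with $k\in I_n$ are arbitrary Laurent polynomials. For $k\in I_n$ let $\Theta_{n,k}c\in\Gamma_n$ have coefficient $c$ at $k$ and coefficient $0$ at the other points of $I_n$. Since $I_1$ is a single point, we write $\Theta c$ if $n=1$. Note that $\Theta1=1$.

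We have $(p^*)_k=(p_{-k})^*$. If $p^{(i)}\in\Gamma_{n_i}$ and $n=\sum n_i$, then
\begin{equation}\label{product}
\Big(\prod_ip^{(i)}\Big)_k=\sum_{\sum k_i=k}\exp\Big(-\pi\sum_i\frac{(k_i-n_ik/n)^2}{n_i}\Big)\prod_ip^{(i)}_{k_i}.
\end{equation}
The sum of the weights in \eqref{product} is bounded uniformly in $k$. For $k\in I_n$ the weights have Gaussian decay in the $k_i$.

For $\beta\in\dR^g$ let $H_n(\beta)$ be the space of functions $s$ such that $\vartheta^ns$ is entire and $s(z+l'+\ii l)=\ee(-l\cdot\beta)s(z)$. It has the basis
\[
s_{n,k}(\beta)=\vartheta^{-n}\sum_{l\in\dZ^g}\ee(l\cdot\beta)\,e^{-\pi(k+nl)^2/n}\,\ee((k+nl)\cdot z),\qquad k\in I_n,
\]
and $\Theta_{n,k}w^m=s_{n,k}(m\alpha)w^m$. The space $H_n(\beta)$ is a tensor product of $g$ spaces of sections of line bundles of degree $n$ on an elliptic curve. For $n\geq2$ these bundles have no base points. By compactness in $(z,\beta)$, for $z\in\dR^g+\ii[0,\frac12]^g$ and all $m\in\dZ$,
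\begin{equation}\label{bpf}
C^{-1}|w|^m|\vartheta|^{-n}\leq\max_{k\in I_n}|\Theta_{n,k}w^m|\leq C|w|^m|\vartheta|^{-n}.
\end{equation}

\begin{lem}\label{mult}
For $n\geq3$ and $n'\geq2$, the multiplication map $H_n(\beta)\otimes H_{n'}(\beta')\to H_{n+n'}(\beta+\beta')$ has a right inverse whose matrix in the above bases is real analytic and periodic in $(\beta,\beta')$.
\end{lem}

\begin{proof}
On an elliptic curve, multiplication of sections of two line bundles of degrees at least $3$ and $2$ is surjective \cite[Theorem 6]{mumford}. So the matrix $B$ of our map has full row rank. It is real analytic and periodic, and so is $B^*(BB^*)^{-1}$.
\end{proof}

Let $n\geq3$, and let $L$ be a linear functional on $\Gamma_{2n}$ with $L(pp^*)\geq0$ for $p\in\Gamma_n$. We define seminorms
\[
\|p\|_L=L(pp^*)^{1/2},\qquad \fa_L(c)=\max_{k\in I_n}\|\Theta_{n,k}c\|_L .
\]
The second depends on the level $n$, and $\|p\|_L\leq\sum_{k\in I_n}\fa_L(p_k)$. The following lemma is our substitute for the $C^*$-identity.

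\begin{lem}\label{basic}
There are $C,\kappa>0$, depending only on $n$ and $g$, such that $\fa=\fa_L$ satisfies
\begin{align}
|L(\Theta_{2n,i}c)|&\leq C\,\fa(1)\sum_le^{-\kappa|l|}\,\fa(R^lc),\label{lin}\\
\fa(c)^2&\leq C\,\fa(1)\sum_{l,l'}e^{-\kappa(|l|+|l'|)}\,\fa(R^lc\cdot R^{l'}c^*)\label{quad}
\end{align}
for all Laurent polynomials $c$ and $i\in I_{2n}$.
\end{lem}

\begin{proof}
By Lemma \ref{mult}, $s_{2n,i}(\beta)=\sum_{j,k}\eta_{jk}(\beta)s_{n,j}(0)s_{n,k}(\beta)$, where the Fourier coefficients $\eta_{jkl}$ of $\eta_{jk}$ decay exponentially in $l$. Put $\beta=m\alpha$ and use $\ee(l\cdot m\alpha)w^m=R^lw^m$. By linearity,
\[
\Theta_{2n,i}c=\sum_{j,k,l}\eta_{jkl}\;\Theta_{n,j}1\cdot\Theta_{n,k}R^lc .
\]
The Cauchy--Schwarz inequality gives \eqref{lin}. Now let $p=\Theta_{n,k}c$. By \eqref{shift} and \eqref{product}, each $(pp^*)_i$, $i\in I_{2n}$, is a combination of the products $R^lc\cdot R^{l'}c^*$ with weights of Gaussian decay. Inserting this into \eqref{lin} and decreasing $\kappa$, we obtain \eqref{quad}.
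\end{proof}

Next we describe the real points. For $\iota\in\{0,1\}^g$ and $\rho>0$ we call
\[
Y=\{(x+\tfrac\ii2\iota,\,w_Y):x\in\dR^g/\dZ^g\},\qquad w_Y=\pm\rho\,\ee(\iota\cdot\alpha/2),
\]
a \emph{torus of radius $\rho$}. The set $\hat\sA_\alpha$ is the disjoint union of all $Y\cap\{\vartheta\neq0\}$. The function $\vartheta_Y(x)=\ee(\iota\cdot x/2)\vartheta(x+\frac\ii2\iota)$ is real. For $p\in\Gamma_n$ we define, at level $n$,
\begin{equation}\label{pY}
p^Y(x):=\vartheta_Y^n\,p|_Y=\sum_{k\in Z_n}e^{-\pi k^2/n-\pi k\cdot\iota}\,p_k(w_Y)\,\ee\big((k+\tfrac n2\iota)\cdot x\big).
\end{equation}
Then $(pp')^Y=p^Yp'^Y$, where the levels add, and $(p^*)^Y=\ov{p^Y}$. For even $n$ the frequencies in \eqref{pY} run through $\dZ^g$.

\begin{lem}\label{peak}
Let $Y$ have radius $\rho$, and let $v$ be a trigonometric polynomial with frequencies in $Z_n+\frac n2\iota$. There are $p^{(j)}\in\Gamma_n$, without negative powers of $w$ and with coefficients uniformly bounded on $|w|\leq\rho$, such that $(p^{(j)})^Y\to v$ uniformly and $(p^{(j)})^{Y'}\to0$ uniformly for each other torus $Y'$ of radius at most $\rho$.
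\end{lem}

\begin{proof}
We may assume that $v$ has the single frequency $k+nl+\frac n2\iota$, $k\in I_n$. Put $w'=\lambda^lw_Y$ and $c=(1+w/w')/2$. Then $c(w')=1$, and $|c|<1$ elsewhere on $|w|\leq\rho$. The points $\lambda^{l'}w_{Y'}$ are pairwise distinct by our assumption on $\alpha$. By dominated convergence in \eqref{pY}, a constant multiple of $\Theta_{n,k}c^j$ has the required properties.
\end{proof}

Finally, let $\cR=\{\rho_1<|w|<\rho_2\}$. Let $\hat\Gamma_n\supseteq\Gamma_n$ be the space of functions $p$ satisfying \eqref{inv} for which $\vartheta^np$ is holomorphic on $\dC^g\times\cR$. Formulas \eqref{fourier} and \eqref{shift} hold for them, with $p_k$ holomorphic on $\cR$. We write $K_0^\circ$ for the interior of the box. Then
\begin{equation}\label{pole}
p\in\hat\Gamma_{n+1},\quad \vartheta^np\text{ bounded on }K_0^\circ\quad\Longrightarrow\quad p\in\hat\Gamma_n .
\end{equation}
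Indeed, $\vartheta^{n+1}p$ vanishes on each face $z_j=\frac12$ of the box. So it vanishes on the connected complex hypersurface $z_j=\frac12$, and by \eqref{inv} on all zeros of $\vartheta$.

\begin{proof}[Proof of Proposition \ref{growth}]
If the generators lie in $\Gamma_e$, then $\cN_n(K)\subseteq\Gamma_{2en}$ by \eqref{pole}. Liouville's theorem gives $\Gamma_0=\dC$, which proves (a). Elements of degree at most $m$ involve only $O(m)$ powers of $w$, which proves (b).

By \eqref{bpf}, each $\Theta_{2,k}c$ with $c\in\dC[w]$ is bounded on $K$ by a multiple of $\max_j|\Theta_{2,j}1|$. So the real and imaginary parts of all these elements lie in one space $\cN_n(K)$. Point evaluations are linearly independent on them: given a finite linear relation, apply Lemma \ref{peak} at the largest radius that occurs. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{main}: the Brjuno case}\label{proofB}

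We first prove the general criterion. Rescaling the Motzkin polynomial is a known device from the study of degree bounds, compare \cite{scheiderer}.

\begin{proof}[Proof of Theorem \ref{obstruction}]
By regularity there is a surjective homomorphism
\[
\pi:\sA\to\dR[X_1,X_2]/(X_1,X_2)^7
\]
whose constant term is evaluation at $x_0$. We identify its range with the polynomials of degree at most $6$, and fix a norm on the polynomials of degree at most $12$. Each coefficient of $\pi$ has a signed representing measure on $K$. Adding their total variations, we get a positive measure $\mu_0$ on $K$ with $\|\pi(a)\|^2\leq C\int a^2\,d\mu_0$ for $a\in\sA$.

Let $F_i$ be the products $f_1^{e_1}\cdots f_s^{e_s}$, and put $\mu=(\sum F_i)\mu_0$. Each $\pi(F_i)$ is the square of a unit $\epsilon_i$. Hence
\[
\|\epsilon_i\pi(a)\|^2\leq C\|\pi(F_ia)\|^2\leq C\int F_ia^2\,d\mu .
\]
So there is a constant $C_0$ such that each $f\in T$ has the following property: there is a sum $S$ of squares of polynomials of degree at most $6$ with
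\[
S\equiv\pi(f)\bmod(X_1,X_2)^7,\qquad \|S\|\leq C_0\int f\,d\mu .
\]
These sums of squares form a closed cone, so this is a closed condition on the pair $(\pi(f),\int f\,d\mu)$. It therefore holds on the closure of $T$ in the finest locally convex topology.

Suppose that $T$ has (MP). By the separation theorem, this closure contains all elements that are nonnegative on $\hat\sA$. Let $M=X_1^4X_2^2+X_1^2X_2^4-3X_1^2X_2^2+1$ be the Motzkin polynomial, which is nonnegative but not a sum of squares. Choose $b_j\in\sA$ with $\pi(b_j)=X_j$, and take $f=\eps^6M(b_1/\eps,b_2/\eps)$ for $0<\eps\leq1$. We obtain a bounded family of sums of squares $S_\eps$, which differ from $\eps^6M(X/\eps)$ only in degrees $7,\dots,12$. Then $\eps^{-6}S_\eps(\eps X)\to M$ as $\eps\to0$. Hence $M$ is a sum of squares, a contradiction.
\end{proof}

For the rest of this section we {\bf assume \eqref{brjuno}}. Let $\gamma(s)$ be the length of the longest open arc of the unit circle that contains no $\lambda^l$ with $|l|\leq s$.

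\begin{lem}\label{gaps}
$\sum_j\gamma(2^j)<\infty$.
\end{lem}

\begin{proof}
Let $\nu$ be the uniform distribution on the points $\lambda^l$, $l\in\{0,\dots,s-1\}^g$. Summing a geometric series gives $|\hat\nu(j)|\leq(2s\|j\alpha\|)^{-1}$. By the Erd\H{o}s--Tur\'an inequality \cite[Chapter 2]{kn}, the discrepancy of $\nu$ is at most $C(q^{-1}+\sum_{j=1}^q|\hat\nu(j)|/j)$ for each $q$. Hence $\gamma(s_i)\leq C2^{-i}$ for $s_i=2g\,4^i/\omega(2^i)$. At most $1+\log_2s_{i+1}$ indices $j$ satisfy $s_i\leq2^j<s_{i+1}$, and $\sum2^{-i}\log s_{i+1}<\infty$ by \eqref{brjuno}.
\end{proof}

\begin{prop}\label{normal}
For $n\geq1$, the functions $\vartheta^np$ with $p\in\hat\Gamma_n$ and $|\vartheta^np|\leq1$ on $K_0^\circ$ are locally uniformly bounded on $\dC^g\times\cR$.
\end{prop}

\begin{proof}
Put $F=\vartheta^np$. For small $s>0$ let $\cR_s=\{\rho_1e^s\leq|w|\leq\rho_2e^{-s}\}$ and
\[
m(s)=\sup_{k\in Z_n}\max_{\cR_s}\log|p_k| .
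\]
By \eqref{shift} it suffices to take $k\in I_n$, so $m(s)<\infty$. In view of \eqref{fourier}, we have to bound $m(s)$ independently of $p$. We claim that there are constants $A_0,c_0,C_0>0$, independent of $p$ and $s$, such that
\begin{equation}\label{halving}
m(s)\leq A,\quad A\geq A_0\quad\Longrightarrow\quad m\big(s+C_0\gamma(c_0\sqrt A)\big)\leq A/2 .
\end{equation}

Fix a positive real $w\in\cR_s$. By \eqref{fourier}, $\log|F(z,w)|\leq CA$ whenever all $|\mathrm{Im}\,z_j|\leq\sqrt A$. The map $\ee$ identifies the cylinder $\dC/\dZ$ with $\dC\setminus\{0\}$. Let $G$ be the sum of the Green functions of the complement of the arc $\ee([\frac12,b])$ with poles $0$ and $\infty$. As a function on the cylinder, $G$ is continuous, nonnegative, harmonic off $[\frac12,b]$, and at least $C^{-1}|\mathrm{Im}\,\zeta|$ for $|\mathrm{Im}\,\zeta|\geq1$.

Suppose that a subharmonic function on the cylinder is at most $CA$ on $|\mathrm{Im}\,\zeta|\leq\sqrt A$ and at most $D\geq0$ on $[\frac12,b]$. By the maximum principle it is at most $D+C\sqrt A\,G$ on this strip, hence at most $D+C\sqrt A$ on $\dR/\dZ$. We apply this to $\log|F|$, one variable at a time, and obtain $\log|F(\cdot,w)|\leq C\sqrt A$ on $\dR^g$. Thus
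\[
\log|p_k(w)|\leq C\sqrt A+\pi k^2/n,\qquad k\in Z_n .
\]
Take $A_0$ large and $c_0$ small. By \eqref{shift} we get $\log|p_k|\leq A/4$ for $k\in I_n$ on all radial segments $\cR_s\cap\lambda^l\dR_+$ with $|l|\leq c_0\sqrt A$.

In the coordinate $\log w$ these segments cut $\cR_s$ into rectangles of width at most $\gamma=\gamma(c_0\sqrt A)$. For an absolute constant $C_0$, the two ends of such a rectangle have harmonic measure at most $\frac14$ at points of distance at least $C_0\gamma$ from them. At these points $\log|p_k|\leq A/4+A/4$. This proves \eqref{halving}.

Given $s$, Lemma \ref{gaps} provides $j_0$ with $2^{j_0}\geq A_0$ and $C_0\sum_{j>j_0}\gamma(c_02^{j/2})\leq s/2$. We have $m(s/2)\leq2^j$ for some $j$, which may depend on $p$. Applying \eqref{halving} with $A=2^j,2^{j-1},\dots,2^{j_0+1}$ gives $m(s)\leq2^{j_0}$.
\end{proof}

\begin{prop}\label{localboas}
Let $Z\subseteq\{\vartheta\neq0\}\times\cR$ be compact. Each linear functional $L$ on $\sA_\alpha$ with $|L(p)|\leq C\max_Z|p|$ has a signed representing measure on $K_0$.
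\end{prop}

\begin{proof}
We construct $C_0>0$ and numbers $0<\delta_n\leq1/n!$ such that, with $v_N=\sum_{n=1}^N\delta_n|\vartheta|^{-n}$,
\begin{equation}\label{glue}
p\in\hat\Gamma_N,\quad |p|\leq v_N\text{ on }K_0^\circ\quad\Longrightarrow\quad\max_Z|p|<C_0 .
\end{equation}
For $N=1$ take $\delta_1=1$ and use Proposition \ref{normal}. Suppose that \eqref{glue} holds for $N$ but no $\delta_{N+1}$ works. Then there are $p^{(j)}\in\hat\Gamma_{N+1}$ with $|p^{(j)}|\leq v_N+|\vartheta|^{-N-1}/j$ on $K_0^\circ$ and $\max_Z|p^{(j)}|\geq C_0$. By Proposition \ref{normal} and Montel's theorem, a subsequence converges to some $p\in\hat\Gamma_{N+1}$ with $|p|\leq v_N$ on $K_0^\circ$ and $\max_Z|p|\geq C_0$. By \eqref{pole}, $p\in\hat\Gamma_N$, which contradicts \eqref{glue}.

The function $v=\lim v_N$ is continuous on $K_0$, and $p/v\in C_0(K_0)$ for each $p\in\sA_\alpha$. Let $p\in\Gamma_N$ satisfy $|p|\leq v$ on $K_0$. Where $|\vartheta|$ is small, $|p|\leq v_{N+1}$. On the remaining compact part of $K_0$ we have $v\leq2v_{N'}$ for large $N'$. So \eqref{glue} gives $\max_Z|p|\leq2C_0$. Hence $|L(p)|\leq C\sup_{K_0}|p/v|$ for all $p$. By the Hahn--Banach and Riesz theorems, $L(p)=\int p\,v^{-1}d\sigma$ with a finite signed measure $\sigma$ on $K_0$.
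\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (ii)$\to$(iv) and (iii)$\to$(iv)]
We show that \eqref{brjuno} excludes (ii) and (iii). Choose $x_0\in K_0^\circ$ at which all non-zero generators of $T$ are positive. A functional vanishing on $\fm^7$ is a combination of derivatives at $x_0$. By Cauchy's estimates, Proposition \ref{localboas} applies to it. So (ii) fails by Theorem \ref{obstruction}.

Now decrease $b$ until $x_0\notin K_0$. Evaluation at $x_0$ is represented both by $\delta_{x_0}$ and, by Proposition \ref{localboas}, by a signed measure on $K_0$. So (iii) fails.
\end{proof}

\section{Proof of Theorem \ref{main}: the non-Brjuno case}\label{proofNB}

We shall split a $T$-positive functional, up to a small error, into $T$-positive pieces on which $|w|$ is nearly constant. The first two results do not use (iv). In the first one the Positivstellensatz enters as in \cite{sch91}.

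\begin{lem}\label{apriori}
Let $L$ be $T$-positive and $n\geq3$. There are $M_0,\varrho>0$ such that $\fa_L(c)\leq M_0\max_{|w|\leq\varrho}|c|$ for $c\in\dC[w]$.
\end{lem}

\begin{proof}
Put $u_j=\Theta_{3,j}w$ and $v_j=\Theta_{3,j}1$. By \eqref{bpf}, the element $f=C_0\sum v_jv_j^*-\sum u_ju_j^*$ is strictly positive on $K$ for large $C_0$. The Krivine--Stengle Positivstellensatz \cite[Chapter 12]{sch17} gives $\tau\in T$ with $\tau f-1\in T$. The functional $L'=L(\tau\,\cdot)$ is $T$-positive, and for all $p$,
\begin{equation}\label{pss}
\|p\|_L^2+\sum_j\|u_jp\|_{L'}^2\leq C_0\sum_j\|v_jp\|_{L'}^2 .
\end{equation}
Let $A_m=\max_i\|\Theta_{n+3,i}w^m\|_{L'}$. By Lemma \ref{mult}, $\Theta_{n+3,i}w^{m+1}$ is a combination of the $u_j\Theta_{n,k}w^m$ with coefficients bounded in $m$. Likewise, $v_j\Theta_{n,k}w^m$ is a bounded combination of the $\Theta_{n+3,i}w^m$. So \eqref{pss} gives $A_{m+1}\leq CA_m$ and $\fa_L(w^m)\leq CA_m$. Thus $\fa_L(w^m)$ grows at most exponentially for $m\geq0$, and Cauchy's estimates finish the proof.
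\end{proof}

Below we repeatedly remove a large constant by iterating a Cauchy--Schwarz inequality, as one does for exponentially bounded positive definite functions \cite{bcr}:
\begin{equation}\label{power}
x_i^2\leq Cx_{i+1}\ \text{ for }0\leq i<s\quad\Longrightarrow\quad x_0\leq C\,(x_s/C)^{2^{-s}}.
\end{equation}

\begin{prop}\label{circle}
Let $n\geq3$ be such that the generators of $T$ lie in $\Gamma_{2n-2}$. Let $\Lambda$ be a linear functional on $\Gamma_{2n}$ which is nonnegative on $T\cap\Gamma_{2n}$. Suppose that $\fa_\Lambda(w^m)\leq C\rho^m$ for some $\rho>0$ and all $m\in\dZ$. Then $\Lambda(F)\geq0$ for each $F\in\sA_\alpha\cap\Gamma_{2n-2}$ that is nonnegative on $K$.
\end{prop}

\begin{proof}
After rescaling $w$ we have $\rho=1$. Let $x_D$ be the supremum of $\fa_\Lambda(c)$ over the Laurent polynomials with exponents in $[-D,D]$ and $|c|\leq1$ on the unit circle. Then $x_D=O(D)$, and $x_D^2\leq Cx_{2D}$ by \eqref{quad}. By \eqref{power}, $x_D$ is bounded. So $\fa_\Lambda$ extends continuously to all continuous functions on the circle. By \eqref{lin} there are complex measures $\nu_i$ on the circle with $\Lambda(\Theta_{2n,i}c)=\int c\,d\nu_i$. Both \eqref{lin} and \eqref{quad} extend to continuous $c$. Put $\nu=\sum|\nu_i|$.

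We show that $\nu$ is discrete. Fix $\delta>0$ and let $q\in\dZ$. Let $c$ be continuous, with $|c|\leq1$, and supported in one of the two sets $\{\pm\mathrm{Im}\,w^q\geq\delta\}$. Then $c^*$ is supported in the other one. Hence
\[
R^lc\cdot R^{l'}c^*=0\qquad\text{if }\ \pi(|l|+|l'|)\,\|q\alpha\|<\delta .
\]
By \eqref{quad}, for each fixed $l$ we have $\fa_\Lambda(R^lc)\to0$ as $\|q\alpha\|\to0$, uniformly in $c$. By \eqref{lin} the same holds for $\int c\,d\nu_i$. So $\nu\{|\mathrm{Im}\,w^q|>\delta\}\to0$. As $\delta$ was arbitrary,
\[
\int|w^{2q}-1|\,d\nu\to0\qquad\text{as }\|q\alpha\|\to0 .
\]
Thus the positive definite function $q\alpha\mapsto\int w^{2q}d\nu$ is uniformly continuous on the dense subgroup $\dZ\alpha$ of $\dR^g/\dZ^g$. Bochner's theorem for its continuous extension gives $\int w^{2q}d\nu=\sum_lb_l\lambda^{ql}$ with summable $b_l\geq0$. So $\nu$ is concentrated on the points $w$ for which $w^2$ is some $\lambda^l$. These are the points $\lambda^lw_Y$, where $Y$ runs through the tori of radius one. By \eqref{shift},
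\[
\Lambda(P)=\sum_Y\sum_{k\in Z_{2n}}\nu_{Y,k}\,P_k(w_Y)\quad\text{for }P\in\Gamma_{2n},\qquad\sum_{Y,k}|\nu_{Y,k}|<\infty .
\]

We write the inner sum as $\Lambda_Y(P^Y)$. Then $\Lambda_Y$ is defined on all series \eqref{pY} of level $2n$ with a bounded sequence in place of $(P_k(w_Y))$. It is continuous under bounded pointwise convergence of this sequence.

Let $f\in T\cap\Gamma_{2e}$ with $0\leq e<n$. Take $p^{(j)}\in\Gamma_{n-e}$ and $v$ as in Lemma \ref{peak}. By \eqref{product} the coefficients of $fp^{(j)}p^{(j)*}$ are uniformly bounded on the circle. So we may pass to the limit in $\Lambda(fp^{(j)}p^{(j)*})\geq0$ and obtain
\[
\Lambda_Y(f^Y|v|^2)\geq0 .
\]
For $f=1$ and $e=0$, Bochner's theorem shows that $\Lambda_Y$ is given by a positive measure $\sigma_Y$ on $Y$. This holds first on trigonometric polynomials and then, by truncation, on all our series. For a generator $f$ of $T$ it follows that $f^Y\geq0$ on the support of $\sigma_Y$. So the points of this support with $\vartheta\neq0$ lie in $K$. At the other points the function $F^Y$, taken at level $2n$, vanishes. Therefore $\Lambda(F)=\sum_Y\int F^Yd\sigma_Y\geq0$.
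\end{proof}

From now on we {\bf assume that \eqref{brjuno} fails}. This is used only in the next lemma.

\begin{lem}\label{scales}
Let $0<r<\varrho$ and $0<\eps<\frac14$. There are integers $q_1<\dots<q_J$ and radii $r=r_1<\dots<r_{J+1}=\varrho$ such that, with $N_j=\|q_j\alpha\|^{-1/100}$,
\begin{gather*}
1/\eps\leq q_j\leq N_j,\qquad q_{j+1}\geq N_j^{100}/2,\\
r_{j+1}/r_j\leq1+\eps,\qquad B_j:=2(r_{j+1}/r_j)^{q_j}\leq N_j .
\end{gather*}
In particular, $\sum1/N_j\leq\sum1/q_j\leq2\eps$.
\end{lem}

\begin{proof}
Let $\cQ$ be the set of $q\geq1$ with $\|q\alpha\|=\omega(q)\leq q^{-100}$. The terms of \eqref{brjuno} with $\omega(2^j)>2^{-100j}$ have a finite sum. For each other $j$ there is a $q\in\cQ$ with $q\leq2^j$ and $\omega(2^j)=\|q\alpha\|$. Hence $\sum_{q\in\cQ}q^{-1}\log(1/\|q\alpha\|)=\infty$.

Let $q<q'$ lie in $\cQ$, and let $a,a'\in\dZ^g$ be nearest to $q\alpha,q'\alpha$. The vector $q'(q\alpha-a)-q(q'\alpha-a')$ is integral. It is non-zero because its first term is longer than its second. So $2q'\|q\alpha\|\geq1$.

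Now list the elements $q_j\geq1/\eps$ of $\cQ$ in increasing order. The numbers $\min\{\log(1+\eps),\,q_j^{-1}\log(N_j/2)\}$ have infinite sum. So finitely many steps $\log(r_{j+1}/r_j)$ of at most these sizes lead from $r$ to $\varrho$.
\end{proof}

With these data we put
\[
t_j=\tfrac12(w/r_{j+1})^{q_j},\qquad S_j=\{w\in\dC:\ t_j\in[-1,1]\},
\]
so that $B_jt_j=(w/r_j)^{q_j}$. The star $S_j$ consists of $q_j$ segments centred at $0$. On $\dC[w]$ we define two submultiplicative, $*$-invariant norms
\[
|c|_j=\max_{S_j}|c|,\qquad\|c\|_j=\max_{S_j}|c|\sqrt{1+B_j^2t_j^2}\ \leq\ 2N_j|c|_j .
\]

These norms are almost invariant under rotations. Indeed, $\lambda^l=\zeta e^{\ii\varphi}$ with $\zeta^{q_j}=1$ and $|\varphi|\leq2\pi|l|N_j^{-100}$, and multiplication by $\zeta$ preserves $t_j$ and $S_j$. By Markov's inequality, the $s$-th derivative of a polynomial of degree $D$ on $[-1,1]$ is bounded by $D^{2s}$ times its maximum. Taylor's formula on each segment of $S_j$ gives $|R^lc-c(\zeta\,\cdot)|_j\leq(e^{D^2|\varphi|}-1)|c|_j$. Hence
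\begin{equation}\label{rot}
\|R^lc-c(\zeta\,\cdot)\|_j\leq(e^{|l|/N_j}-1)\,|c|_j\qquad\text{if }\deg c\leq N_j^{13}.
\end{equation}
In particular, on such polynomials $R^l$ increases both norms at most by the factor $e^{|l|/N_j}$.

The following estimate is the core of the proof. Its constant does not depend on the number $J$ of scales.

\begin{prop}\label{multi}
Let $L$, $n$, $\varrho$ be as in Lemma \ref{apriori}. There are $M,\eps_0>0$, independent of $r$, such that for $\eps<\eps_0$ and $1\leq k\leq J$,
\[
\fa_L(c_kc_{k+1}\cdots c_J)\leq M\,|c_k|_k\prod_{j>k}\|c_j\|_j
\]
for all $c_j\in\dC[w]$ with $\deg c_j\leq N_kN_j^{10}$.
\end{prop}

\begin{proof}
Let $C_0=C\fa_L(1)$ be the factor in \eqref{quad}, and abbreviate $s=|l|+|l'|$. Put
\[
C_1=1+C_0\sum_{l,l'}e^{-\kappa s/2},\qquad M=\max(M_0,2C_1).
\]
We take $\eps_0\leq\kappa/4$ so small that $(4MN^{40})^{1/N}\leq2$ for $N\geq1/\eps_0$.

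We use downward induction on $k$ and write $N=N_k$, $q=q_k$, $t=t_k$. Let
\[
\fb_d(c)=\sup\{\fa_L(c\,c_{k+1}\cdots c_J):\ \|c_j\|_j\leq1,\ \deg c_j\leq dN_j^{10}\},
\]
so that $\fb_d=\fa_L$ if $k=J$. By \eqref{quad} and \eqref{rot}, for $d\leq2N^2$,
\begin{equation}\label{b1}
\fb_d(c)^2\leq C_0\sum_{l,l'}e^{-\kappa s/2-s/N}\,\fb_{2d}(R^lc\cdot R^{l'}c^*).
\end{equation}
Moreover,
\begin{equation}\label{b2}
\fb_d(c)\leq M\max_{|w|\leq r_{k+1}}|c|\qquad\text{if }d\leq4N^2,\ \deg c\leq N^{15}.
\end{equation}
For $k=J$ this is Lemma \ref{apriori}. For $k<J$ we have $\deg c\leq q_{k+1}$, so that
\[
|c(w)|\leq\max(1,|B_{k+1}t_{k+1}|)\max_{|w'|\leq r_{k+1}}|c(w')| .
\]
Hence $|c\,c_{k+1}|_{k+1}\leq\max_{|w|\leq r_{k+1}}|c|$, and \eqref{b2} follows from the induction hypothesis. Its degree conditions hold because $N_{k+1}\geq N^{100}/2$.

\smallskip
\emph{Step 1: an estimate with polynomial loss.} Let $d\leq2N^2$ and $D=\lfloor N^{13}\rfloor$. The function $y(t)=t+\ii\sqrt{1-t^2}$ is holomorphic on the unit disc, with $|y|<3$ and $yy^*=1$. For $i\leq D$ let $U$ be the Taylor polynomial of $y^i$ of degree $4D$. The Chebyshev polynomial $T_i$ equals $(U+U^*)/2$. On $|t|\leq\frac12$ we have $|U-y^i|\leq3^D2^{-4D}$ and $|y'/y|\leq2$. Since $R^l$ replaces $t$ by $\lambda^{ql}t$, we get for $|w|\leq r_{k+1}$
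\[
|R^lU\cdot R^{l'}U^*|\leq3+\Big|\frac{y(\lambda^{ql}t)}{y(\lambda^{ql'}t)}\Big|^i\leq3+\exp\big(D\,|\lambda^{ql}-\lambda^{ql'}|\big)\leq4e^{s/N}.
\]
Let $c$ be $(w/r_{k+1})^mU$ or $(w/r_{k+1})^mU^*$ with $0\leq m<q$. Then $2\deg c\leq N^{15}$, so \eqref{b1} and \eqref{b2} give $\fb_d(c)^2\leq4C_1M$. Therefore
\begin{equation}\label{cheb}
\fb_d\big((w/r_{k+1})^mT_i(t)\big)\leq2M .
\end{equation}

Now let $\deg c\leq2N^{12}$ and $|c|_k\leq1$. Write $c=\sum_{0\leq m<q}(w/r_{k+1})^mG_m(t)$ with polynomials $G_m$. Averaging over the $q$-th roots of unity shows that each summand is bounded by $1$ on $S_k$. There we have $|w/r_{k+1}|^m\geq|t|$, so $|tG_m(t)|\leq1$ on $[-1,1]$. Markov's inequality gives $|G_m|\leq D^2$ on $[-1,1]$. So $G_m$ has at most $D$ Chebyshev coefficients, each of modulus at most $2D^2$. From \eqref{cheb} we obtain
\begin{equation}\label{lossy}
\fb_d(c)\leq4MqD^3\leq4MN^{40}.
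\end{equation}

\smallskip
\emph{Step 2: removing the loss.} Put
\[
x_i=\sup\{\fb_{2^iN}(c):\ \deg c\leq2^iN^{11},\ |c|_k\leq1\}.
\]
By \eqref{b1} and \eqref{rot}, $x_i^2\leq C_1x_{i+1}$ as long as $2^i\leq N$. For the index $i$ with $N<2^i\leq2N$, \eqref{lossy} gives $x_i\leq4MN^{40}$. By \eqref{power},
\[
x_0\leq C_1(4MN^{40})^{1/N}\leq2C_1\leq M .
\]
This is the assertion for $k$.
\end{proof}

We now build a partition of unity. The function $(1+B_j^2t^2)^{-1/2}$ has Lipschitz constant at most $N_j$. By Jackson's theorem it is within $CN_j^{-4}$, on $[-1,1]$, of a real polynomial of degree at most $N_j^5$. We multiply this polynomial by $1-N_j^{-2}$ and substitute $t=t_j$. For small $\eps$ the result $\chi_j\in\dR[w]$ satisfies
\[
1-1/N_j\leq(1+B_j^2t_j^2)\,\chi_j^2\leq1\qquad\text{on }S_j .
\]
Put $\psi_j=B_jt_j\chi_j$. Both $\chi_j$ and $\psi_j$ are polynomials in $t_j$, of degree at most $N_j^7$ in $w$, and
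\begin{equation}\label{cut}
\|\chi_j\|_j\leq1,\qquad|\chi_j^2+\psi_j^2-1|_j\leq1/N_j .
\end{equation}
For $|m|\leq q_j$ the function $w^m\psi_j$ is a polynomial, and
\begin{equation}\label{ring}
|w^m\psi_j|_j\leq(1+\eps)^{2|m|}r_j^m .
\end{equation}
For $m\geq0$ this holds because $|w|\leq2^{1/q_j}r_{j+1}\leq(1+\eps)^2r_j$ on $S_j$. For $m<0$ it follows from $|w^m\psi_j|=r_j^m|B_jt_j|^{1+m/q_j}|\chi_j|$. Define
\[
h_0=\Theta(\chi_1\cdots\chi_J),\qquad h_k=\Theta(\psi_k\chi_{k+1}\cdots\chi_J),\quad1\leq k\leq J .
\]

\begin{lem}\label{partition}
Let $L$ be $T$-positive and $n\geq3$. Choose $\varrho$ as in Lemma \ref{apriori} for the levels $3$, $5$ and $n+1$. Let $L_k=L(h_kh_k^*\,\cdot)$, and for $k\geq1$ let $\mu_k=\fa_{L_k}(1)+1/q_k$, with $\fa_{L_k}$ taken at level $n$. For small $\eps$ the following hold, with constants independent of $\eps,r,k,m$.
\begin{itemize}
\item[(a)] $\|\sum_{k=0}^Jh_kh_k^*-1\|_L\leq C\eps$, and $\sum_{k=1}^J\mu_k^2\leq C$.
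\item[(b)] $|L_0(P)|\leq C_P\,r$ for each $P$.
\item[(c)] $\fa_{L_k}(w^m)\leq C\mu_k(1+\eps)^{2|m|}r_k^m$ for $k\geq1$ and $|m|\leq\sqrt{q_k}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Multiplying by $\Theta1=1$, we regard $\sum h_kh_k^*-(\Theta1)(\Theta1)^*$ as an element of $\Gamma_3$. For fixed $l,l'$ write $\tilde c=R^lc\cdot R^{l'}c$ and $s=|l|+|l'|$. By \eqref{product}, each coefficient with index in $I_3$ is a combination, with weights of Gaussian decay in $(l,l')$, of the polynomials
\[
\tilde\chi_1\cdots\tilde\chi_J+\sum_{k=1}^J\tilde\psi_k\tilde\chi_{k+1}\cdots\tilde\chi_J-1=\sum_{k=1}^J(\tilde\chi_k+\tilde\psi_k-1)\,\tilde\chi_{k+1}\cdots\tilde\chi_J .
\]
By \eqref{rot} and \eqref{cut}, we have $|\tilde\chi_k+\tilde\psi_k-1|_k\leq(2s+1)e^{s/N_k}/N_k$ and $\|\tilde\chi_j\|_j\leq e^{s/N_j}$. So Proposition \ref{multi} bounds $\fa_L$ of the displayed polynomial by $2\eps M(2s+1)e^{2\eps s}$. Summation over $l,l'$ proves the first claim. The second follows from it, since $\fa_{L_k}(1)^2\leq L_k(Q)$ for $Q=\sum_i(\Theta_{n,i}1)(\Theta_{n,i}1)^*$.

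(b) By Lemma \ref{mult}, $1=\sum_ju_jv_j$ with $u_j=\Theta_{3,j}w$ and suitable $v_j\in\Gamma_3$. Hence $|L_0(P)|\leq\sum_j\|Pv_j\|_L\|u_jh_0h_0^*\|_L$. The coefficients of $u_jh_0h_0^*$ with index in $I_5$ are combinations of the $w\tilde\chi_1\cdots\tilde\chi_J$ with weights of Gaussian decay. Since $|w|\leq r(1+B_1^2t_1^2)^{1/2}$ on $S_1$, we have $|w\tilde\chi_1|_1\leq r\|\tilde\chi_1\|_1$. Now apply Proposition \ref{multi}.

(c) The coefficients of $h_k\Theta_{n,i}w^m$ with index in $I_{n+1}$ are combinations of the $R^l(w^m\psi_k\chi_{k+1}\cdots\chi_J)$, with weights of Gaussian decay uniformly in $m$. So \eqref{rot}, \eqref{ring} and Proposition \ref{multi} give
\begin{equation}\label{crude}
\fa_{L_k}(w^m)\leq C_2(1+\eps)^{2|m|}r_k^m,\qquad|m|\leq q_k .
\end{equation}
Applying \eqref{quad} to $L_k$, we get $\fa_{L_k}(w^m)^2\leq C_3\mu_k\,\fa_{L_k}(w^{2m})$. Here we may assume $C_2,C_3\geq1$. Choose $i$ with $\sqrt{q_k}/2<2^i\leq\sqrt{q_k}$. For $|m|\leq\sqrt{q_k}$, we combine \eqref{power} with \eqref{crude} for the exponent $2^im$. Since $\mu_k\geq1/q_k$, this yields
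\[
\fa_{L_k}(w^m)\leq C_3\mu_k\,(C_2q_k)^{2/\sqrt{q_k}}(1+\eps)^{2|m|}r_k^m .
\]
The factor $(C_2q_k)^{2/\sqrt{q_k}}$ is bounded.
\end{proof}

We can now finish the proof of the main theorem. The implication (i)$\to$(ii) is trivial, so two implications remain.

\begin{proof}[Proof of Theorem \ref{main}, (iv)$\to$(i)]
Let $L$ be $T$-positive and let $F\in\sA_\alpha$ be nonnegative on $K$. Choose $n\geq3$ such that $F$ and the generators of $T$ lie in $\Gamma_{2n-2}$. We apply Lemma \ref{partition} with fixed $r$ and claim that
\begin{equation}\label{liminf}
\liminf_{\eps\to0}\ \min_{1\leq k\leq J}\mu_k^{-2}L_k(F)\geq0 .
\end{equation}
Otherwise there are $\delta>0$, a sequence $\eps\to0$ and indices $k=k(\eps)$ with $\mu_k^{-2}L_k(F)\leq-\delta$ and $r_k\to\rho\in[r,\varrho]$. The functionals $\mu_k^{-2}L_k$ are $T$-positive. By \eqref{lin} and Lemma \ref{partition}(c) they are pointwise bounded on $\Gamma_{2n}$, which has countable dimension. So a subsequence converges pointwise to a functional $\Lambda$ on $\Gamma_{2n}$. It is nonnegative on $T\cap\Gamma_{2n}$, and $\fa_\Lambda(w^m)\leq C\rho^m$ for all $m\in\dZ$. But $\Lambda(F)\leq-\delta$, which contradicts Proposition \ref{circle}.

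By Lemma \ref{partition}(a), $L(F)=\lim_{\eps\to0}\sum_{k=0}^JL_k(F)$, and $\sum\mu_k^2$ stays bounded. So \eqref{liminf} and Lemma \ref{partition}(b) give $L(F)\geq-C_Fr$. Letting $r\to0$, we get $L(F)\geq0$. By Haviland's theorem \cite[Theorem 1.14]{sch17}, a functional that is nonnegative on all such $F$ has a positive representing measure on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iv)$\to$(iii)]
Let $\sigma$ be a signed measure on $K$ that annihilates $\sA_\alpha$. We apply Lemma \ref{partition} to $L=\int\cdot\;d|\sigma|$ with $n=3$. Put $m=\lfloor\eps^{-1/2}\rfloor$. By \eqref{bpf} and parts (a) and (c) of that lemma,
\[
\sum_{k=1}^J\int\big(|w/r_k|^{2m}+|w/r_k|^{-2m}\big)|h_k|^2\,d|\sigma|\leq C .
\]
Therefore
\begin{equation}\label{conc}
\sum_{k=1}^J\int\big(\log|w/r_k|\big)^2|h_k|^2\,d|\sigma|\leq C\eps .
\end{equation}
Let $P\in\sA_\alpha$ and $\xi\in\dR$. Since $\sum_{k\geq1}r_k^{\ii\xi}\int P|h_k|^2d\sigma=0$, we have
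\[
\Big|\int P|w|^{\ii\xi}d\sigma\Big|\leq\int|P|\Big(\Big|1-\sum_{k=0}^J|h_k|^2\Big|+|h_0|^2+|\xi|\sum_{k=1}^J\big|\log|w/r_k|\big|\,|h_k|^2\Big)d|\sigma| .
\]
By the Cauchy--Schwarz inequality, Lemma \ref{partition}(a) and \eqref{conc}, the first and third terms tend to zero with $\eps$. The second is at most $L_0(1+P^2)\leq Cr$. Hence $\int P|w|^{\ii\xi}d\sigma=0$ for all $P$ and $\xi$.

We disintegrate $\sigma$ along $|w|$ into measures $\sigma_\rho$. By uniqueness of Fourier transforms, and since $\sA_\alpha$ has countable dimension, almost every $\sigma_\rho$ annihilates $\sA_\alpha$. For such $\rho$, \eqref{bpf} shows that the measures $\vartheta_Y^{-2}\sigma_\rho|_Y$ on the tori of radius $\rho$ are finite. By Lemma \ref{peak} with $n=2$, each of them annihilates all trigonometric polynomials. Thus $\sigma_\rho=0$ for almost all $\rho$, and so $\sigma=0$.
\end{proof}

\end{document}
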